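\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\lab}{\mathrm{tag}}

\begin{document}

\title{Explicit Keyless Authentication of Quantum Messages against Polynomial-Size Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study keyless transmission of quantum messages past an adversary who processes the whole codeword with a quantum circuit of polynomial size, forwards part of the result, and keeps the rest. The receiver must either abort or recover the message intact, and in the latter case the adversary must learn nothing. Known codes for this task are sampled at random, and Broadbent, Kapshikar and Rochette asked for an explicit construction. We give one under a worst-case assumption from derandomization, namely that $\mathsf{E}$ is hard for exponential-size circuits with $\mathsf{PSPACE}$ gates. For every constant $c$, our code of length $n$ has rate $1-o(1)$ and error $2^{-n^{1/7}}$ against all circuits of size $n^c$. It uses no key and no public randomness. Any such code implies circuit lower bounds. If a public random string is available, our code needs no assumption. The same hardness assumption also yields explicit classical non-malleable codes for polynomial-size circuits with negligible error, where earlier constructions from worst-case hardness had inverse-polynomial error.
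\end{abstract}

\begin{IEEEkeywords}
Adversarial channels, tamper detection, quantum authentication, non-malleable codes, derandomization
\end{IEEEkeywords}

\section{Introduction}

Since the work of Barnum et al.\ \cite{BCGST}, it has been known that a secret key protects a quantum message against arbitrary tampering. Without a key, an unrestricted adversary can simply decode and re-encode. Coding theory offers a middle course, in which the code is public and the adversary's computation is limited. For classical codes this leads to error correction for bounded channels \cite{Lipton,GS} and to non-malleable codes \cite{DPW}. It cannot lead to authentication, because a small circuit can copy a classical codeword or overwrite it with a hardwired one. A quantum codeword can be too complex for a small circuit to copy or prepare, so keyless authentication becomes possible \cite{BKR1,BKR2}.

\subsection{Removing the setup}

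A keyless code should ideally have two properties.
\begin{enumerate}
\item[]\textbf{Property 1:} It is secure against \emph{every} circuit of a given polynomial size acting on the whole codeword.
\item[]\textbf{Property 2:} It is \emph{explicit}. A deterministic polynomial-time algorithm produces the encoder and decoder, so nobody has to be trusted to sample them.
\end{enumerate}
Earlier quantum codes have one property or the other.

\subsection{Random Codes vs Explicit Codes}

Tamper detection against large families of attacks was studied classically in \cite{JW}, for unitary attacks in \cite{BK}, and for general quantum channels by Broadbent, Kapshikar and Rochette \cite{BKR1}. The same authors recently gave an efficient code with Property~1 that also provides everlasting secrecy \cite{BKR2}. It encodes $k$ classical bits into more than $2k$ qubits, using a unitary design selected by a public random string. These results rest on a union bound over all attacks, and they do not identify a particular code that works.

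Explicit quantum codes are known for structured attacks, such as Pauli errors \cite{Ber} and split-state attacks \cite{BB}. Finding an explicit code for a family of $2^{\mathrm{poly}(n)}$ attacks is posed as an open problem in \cite{BKR1}, and circuits of polynomial size are the basic such family. To our knowledge, no quantum code with both properties was known under any assumption.

For classical non-malleable codes, the corresponding step from random constructions \cite{CG,FMVW} to explicit ones was taken by Ball, Dachman-Soled and Loss \cite{BDL}. They assume that $\mathsf{E}$ is hard for exponential-size nondeterministic circuits. Ball, Shaltiel and Silbak \cite{BSS} then reached rate $1-o(1)$ with computational security. Both codes have inverse-polynomial error, and black-box reductions of the kind used there cannot do better \cite{AASY,BDL}. Negligible error without setup has required strong cryptographic assumptions, and holds only against efficient distinguishers \cite{DKP}.

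\subsection{This Work}

We construct a code with both properties, assuming that $\mathsf{E}$ is hard for exponential-size circuits with $\mathsf{PSPACE}$ gates. The code has rate $1-o(1)$ and subexponentially small error, and it protects quantum messages that may be entangled with other systems. Its main component also gives explicit classical non-malleable codes with negligible statistical error. Our assumption is stronger than that of \cite{BDL}. It lets the reductions count exactly, which is how they avoid the black-box barrier.

Section~\ref{sec:model} states the model and the results. Section~\ref{sec:outline} describes the code and its three components, and relates our techniques to earlier ones. Section~\ref{sec:proof} proves the quantum result. The classical result is proved in Appendix~\ref{app:classical}.

\section{Channel Model \& Results}\label{sec:model}

\subsection{Notation}

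Logarithms are to base $2$, and arithmetic on bit strings is over $\mathbb{F}_2$. Expectations over strings are uniform. We write $\|\cdot\|$ for the operator or Euclidean norm and $\|\cdot\|_1$ for the trace norm. A random string $X$ is \emph{$\delta$-uniform given $H$} if $(X,H)$ is within statistical distance $\delta$ of $(U,H)$, where $U$ is uniform and independent of $H$. For $K\in\bits^{2m}$, $P_K$ is the $m$-qubit Pauli operator indexed by $K$.

\subsection{Channel Model}

\textbf{Alice's Encoding:} Alice maps a $k$-qubit message register $\mathsf{M}$ to an $n$-qubit codeword. She may use private coins.

\textbf{Adversary:} An \emph{attack of size $s$} applies at most $s$ Clifford$+T$ gates to the codeword and to ancillas in state $\ket0$. It forwards $n$ of the wires and keeps the others as a register $\mathsf{E}$. An attack is thus an isometry $W$. It may depend on the code in any way. Measurements, coins and other gate sets can be simulated at polynomial cost.

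\textbf{Bob's Decoding:} Bob either aborts, or accepts and outputs $k$ qubits. Let $\Acc_W$ be the completely positive map from $\mathsf{M}$ to $\mathsf{M}\mathsf{E}$ that describes the accepting branch under attack $W$.

\begin{definition}\label{def:secure}
A code is \emph{$(s,\epsilon)$-secure} if Bob always recovers the message from an untouched codeword, and the following holds. For every attack $W$ of size $s$ there is an operator $\omega\succeq0$ on $\mathsf{E}$ with $\tr\omega\le1$ such that, for every state $\rho$ on $\mathsf{M}$ and any reference system,
\[
\|(\Acc_W\otimes\mathrm{id})(\rho)-\rho\otimes\omega\|_1\le\epsilon .
\]
\end{definition}

This is a keyless form of the authentication notion of \cite{DNS}. For classical messages it implies both requirements of \cite{BKR2}. Bob accepts a wrong message with probability at most $\epsilon$, and the adversary's registers for any two messages, weighted by acceptance, are $2\epsilon$-close.

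\subsection{Hardness Assumption}

\begin{assumption}\label{ass}
There are $\gamma>0$ and a language in $\mathsf{E}=\mathsf{DTIME}(2^{O(\ell)})$ which, for all large $\ell$, cannot be decided on inputs of length $\ell$ by circuits with $2^{\gamma\ell}$ wires, even with gates for a $\mathsf{PSPACE}$-complete language.
\end{assumption}

Informally, exponential time cannot be simulated in subexponential space, even with advice. Assumptions of this form are used in derandomization \cite{KvM,Mil}.

\subsection{Main Results}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass} there are a constant $C$ and a deterministic algorithm with the following property. Given integers $s\ge C$, $k\le s$ and $\log s\le\lambda\le s$, it outputs in time $s^C$ the encoding and decoding circuits of an $(s,2^{-\lambda})$-secure code with
\[
n\le k+C\lambda^6\log^{14}s .
\]
Without the assumption, the same holds with probability at least $1-2^{-s}$ for an algorithm that reads $s^C$ public random bits.
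\end{theorem}

Take $s=n^c$ and $\lambda=\lceil n^{1/7}\rceil$, and pad with qubits that Bob ignores. This gives polynomial-time codes of length $n$, rate $1-o(1)$ and error $2^{-n^{1/7}}$ against circuits of size $n^c$.

The first statement cannot be made unconditional without proving circuit lower bounds. If a circuit of size $s$ could approximately prepare the encoding of $1^k$, the adversary would forward that state in place of the encoding of $0^k$. An explicit code therefore yields explicit $n$-qubit states of complexity above $n^c$, and we know of no unconditional construction of such states. The second statement improves on the rate of \cite{BKR2}, which is below $1/2$, and extends that result to quantum messages. The error in \cite{BKR2} is $2^{-\Omega(n)}$, which is smaller than ours.

A classical code with a randomized encoder is \emph{$\epsilon$-non-malleable} against a function $\tau$ if there is a distribution $D_\tau$ on $\bits^k\cup\{\bot,\mathsf{same}\}$ with the following property \cite{DPW}. For every message $x$, the result of decoding $\tau(\mathrm{Enc}(x))$ is within statistical distance $\epsilon$ of $D_\tau$, with $\mathsf{same}$ read as $x$.

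\begin{theorem}\label{thm:classical}
Under Assumption~\ref{ass}, for $s,k,\lambda$ as in Theorem~\ref{thm:main}, there is a classical code of length $O((k+\lambda)^6\log^8s)$ that is $2^{-\lambda}$-non-malleable against all Boolean circuits of size $s$. It is constructed, encoded and decoded in time $s^{O(1)}$, and the construction is deterministic.
\end{theorem}

\section{Proof Outline, Overview of Techniques}\label{sec:outline}

\subsection{Coding Scheme}\label{sec:scheme}

The code uses an $m$-qubit \emph{token} $\ket g$, a \emph{key function} $F:\bits^a\to\bits^{2m}$, and a \emph{generator} $G$. We write $G(y)$ for $G$ applied to a prefix of $y\in\bits^a$.

Let $r=2\lambda+10$, $N=k+r$ and $\xi=2^{-r}$. To each string $v$ of a suitable length $O(N^2)$ we associate an $N$-qubit Clifford circuit $U_v$. We do this by reducing $v$ modulo the order of the Clifford group (up to phases) and applying the polynomial-time algorithms of \cite{KS,AG}. For uniform $v$, the operator $U_v$ is within statistical distance $\xi$ of a uniform Clifford operator. Define the isometry $V_v\ket\psi=U_v(\ket\psi\otimes\ket{0^r})$.

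\textbf{Encoder Construction:} Alice draws $y\in\bits^a$ uniformly and sends
\[
\ket y\otimes P_{F(y)}\ket g\otimes V_{G(y)}\ket\psi .
\]
We call the three parts the \emph{header}, the \emph{seal} and the \emph{payload}. The length is $n=a+m+N$.

\textbf{Decoder Construction:} Bob measures the header and obtains $y'$. He applies $P_{F(y')}^\dagger$ to the seal and tests whether it is $\ket g$. He applies $U_{G(y')}^\dagger$ to the payload and tests whether the last $r$ qubits are zero. If both tests pass, he outputs the first $k$ qubits. An untouched codeword is decoded correctly.

\subsection{Preliminaries}

The entries of Clifford$+T$ circuits lie in the ring $\mathbb{D}=\mathbb{Z}[i,1/\sqrt2]$. We write an element as $(a_1+a_2\sqrt2+ia_3+ia_4\sqrt2)/a_5$, with integers $a_j$ in binary and $a_5$ a power of two.

\begin{definition}
A $\mathbb{D}$-valued function on strings is \emph{$\sigma$-simple} if a program of length at most $\sigma$, for a fixed universal Turing machine, computes it exactly within $\sigma$ tape cells, counting input and output. A matrix-valued function is $\sigma$-simple if its entries are, with the two indices as extra arguments. A function $f:\bits^\ell\to\bits$ is \emph{$\sigma$-hard} if every $\sigma$-simple Boolean function differs from $f$ on at least a third of the inputs.
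\end{definition}

Running time is unrestricted, and space can be reused. Each of the following operations therefore turns $\sigma$-simple functions into $\sigma^{O(1)}$-simple ones:
\begin{itemize}
\item summing or averaging over an argument;
\item multiplying at most $\sigma$ scalars or matrices, and taking partial traces;
\item comparing real values, taking absolute values, and rounding a quotient to $\sigma$ binary digits;
\item composing with a polynomial-time algorithm that has $\sigma$ hardwired bits.
\end{itemize}
In particular, the matrix of a circuit with $\sigma$ gates and wires is $\sigma^{O(1)}$-simple.

\begin{lemma}\label{lem:table}
Under Assumption~\ref{ass}, the table of a $\sigma$-hard function on $O(\log\sigma)$ bits can be computed in time $\sigma^{O(1)}$. Unconditionally, a random table of length $2^\ell\ge40\sigma$ is $\sigma$-hard with probability at least $1-2^{-\sigma}$. See Appendix~\ref{app:table} for the proof.
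\end{lemma}

The next three lemmas supply the components of the code. In each, $\sigma$ is large, $\Lambda,b\le\sigma$ are positive integers, and we are given the table of a $\sigma^{c}$-hard function $f$ on $\ell=O(\log\sigma)$ bits, for an absolute constant $c$. The stated objects are computed from this table in time $\sigma^{O(1)}$.

\begin{lemma}[Token]\label{lem:token}
There is a Clifford$+T$ circuit preparing a state $\ket g$ on $m=O(\Lambda\log\sigma)$ qubits such that $\bra g\rho\ket g\le2^{-\Lambda}\tr\rho$ for every $\sigma$-simple matrix $\rho\succeq0$.
\end{lemma}

\begin{lemma}[Generator]\label{lem:gen}
There are a seed length $d$, independent of $b$, with $\Lambda^2\le d=O((\Lambda+\log\sigma)^2\log^2\sigma)$, and a function $G:\bits^d\to\bits^b$ with the following property. For every $\sigma$-simple family of Hermitian matrices $O(z,v)$ of norm at most $1$,
\[
\|\E_zO(z,G(z))-\E_{z,v}O(z,v)\|\le2^{-\Lambda}.
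\]
\end{lemma}

\begin{lemma}[Non-Malleable Key]\label{lem:key}
There are $a$ with $\Lambda^6\le a=O((\Lambda+\log\sigma)^6\log^8\sigma)$ and $F:\bits^a\to\bits^b$ with the following property. Let $\mu$ be a $\sigma$-simple probability mass function on pairs $(y,y')$ of $a$-bit strings, with $y$ uniform. Let $w(y,y',K,K')\in[0,\mu(y,y')]$ be $\sigma$-simple, and independent of $K'$ when $y=y'$. Then
\[
\sum_{y,y'}w(y,y',F(y),F(y'))
\quad\text{and}\quad
\sum_{y,y'}\E_Kw(y,y',K,F(y'))
\]
differ by at most $2^{-\Lambda}$.
\end{lemma}

Inside the proofs of these lemmas, \emph{simple} means $\sigma^{O(1)}$-simple with an absolute exponent, and $c$ is chosen larger than that exponent. This is not circular. The programs in those proofs never evaluate $f$, and the number of hardwired bits they receive is a fixed polynomial in $\sigma$.

\subsection{Overview of the proof of Theorem~\ref{thm:main}}

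\textbf{Unchanged header:} The adversary sees $y$, but $G(y)$ is pseudorandom even given $y$. It therefore acts as a secret key for the payload. The message may itself contain information about $G$, which is why Lemma~\ref{lem:gen} is stated in operator norm.

\textbf{Changed header:} Here the seal must fail. The adversary might pick $y'$ so that $F(y')$ is related to $F(y)$, and convert the old seal into a new one. Lemma~\ref{lem:key} rules this out, and lets us replace the old seal by a maximally mixed state. The adversary might also pick a header whose key she has hardwired. She must then prepare the token from nothing, which Lemma~\ref{lem:token} rules out.

\textbf{Three levels:} We use three hard functions. The test of the token is simple relative to the function behind $F$, and the test of the whole seal is simple relative to the function behind $G$.

\textbf{Prior work:} The payload is the Clifford code of \cite{ABE}. Our generator is that of Nisan and Wigderson \cite{NW}, applied to the Goldreich--Levin predicate \cite{GL} of a direct product. Passing to many instances in order to absorb quantum advice is in the spirit of \cite{CGLQ}. The function $F$ follows the non-malleable extractors built from alternating extraction \cite{DP,DW}, Cohen's flip-flop \cite{Coh}, and the advice strings of Chattopadhyay, Goyal and Li \cite{CGL}. In those works one side of the alternation is a random source. Here it is a fixed hard table, and we arrange that all conditioning is on affine subspaces, so that every test stays simple. Several levels of hardness are also used in \cite{BDL}, and a short seed is used to raise the rate in \cite{BSS}.

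\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{A Direct Product Bound}

Let $\kappa=\sqrt{5/6}$, so that $\kappa^8<1/2$. For $x=(x_1,\dots,x_T)\in(\bits^\ell)^T$, write $f^T(x)=(f(x_1),\dots,f(x_T))$.

\begin{lemma}\label{lem:dp}
Let $p\ge0$ be a simple function on $(\bits^\ell)^T\times\bits^T$ with total sum $|p|$. Then
\[
\sum_x\sqrt{2^{-\ell T}p(x,f^T(x))}\le\kappa^T\sqrt{|p|}.
\]
\end{lemma}

\begin{proof}
View the argument of $p$ as a list of $T$ pairs in $\bits^\ell\times\bits$. For a shorter list $\pi$, let $p(\pi)$ be the sum of $p$ over all extensions of $\pi$. Fix $\pi$, and consider the predictor that maps $u\in\bits^\ell$ to a bit $e$ maximizing $p(\pi,(u,e))$. It is simple, with $\pi$ hardwired, so it differs from $f$ on at least a third of all $u$. Put $\theta_u=1/2$ for those $u$ and $\theta_u=1$ otherwise. Then $\E_u\theta_u\le\kappa^2$ and
\[
p(\pi,(u,f(u)))\le\theta_u\big[p(\pi,(u,0))+p(\pi,(u,1))\big].
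\]
By the Cauchy--Schwarz inequality,
\[
\sum_u\sqrt{2^{-\ell}p(\pi,(u,f(u)))}\le\kappa\sqrt{p(\pi)} .
\]
Apply this to the sums over $x_T,x_{T-1},\dots,x_1$ in turn.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:token}]
Let $t=4\Lambda$ and $\ket g=2^{-\ell t/2}\sum_x\ket{x,f^t(x)}$. This state is prepared by Hadamard gates and table lookups. Let $p$ be the diagonal of $\rho$. Since $\rho\succeq0$, we have $|\rho_{jj'}|\le\sqrt{p(j)p(j')}$. Lemma~\ref{lem:dp} now gives
\[
\bra g\rho\ket g\le\Big(\sum_x\sqrt{2^{-\ell t}p(x,f^t(x))}\Big)^2\le\kappa^{8\Lambda}\tr\rho .\qedhere
\]
\end{proof}

\subsection{The Generator}

Let $t=8(\Lambda+\lceil\log\sigma\rceil+1)$ and $\nu=t(\ell+1)$. For $u=(x,e)\in(\bits^\ell)^t\times\bits^t$, define the bit $\chi(u)=\langle e,f^t(x)\rangle$.

\begin{claim}\label{cl:op}
Let $D(u)$ be a simple family of Hermitian matrices with norm at most $1$ and dimension at most $2^\sigma$. Then $X=\E_u(-1)^{\chi(u)}D(u)$ satisfies $\|X\|\le\sqrt2\,\kappa^t$.
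\end{claim}

\begin{proof}
Put $T=2\sigma t$, and regard $(u_1,\dots,u_{2\sigma})$ as a single pair $(x,e)\in(\bits^\ell)^T\times\bits^T$. The function
\[
\varphi(x,e)=2^{-\sigma}\operatorname{Re}\tr\big(D(u_1)\cdots D(u_{2\sigma})\big)
\]
is simple and takes values in $[-1,1]$. Let $\hat\varphi_x(e')=\E_e(-1)^{\langle e,e'\rangle}\varphi(x,e)$. Then $p(x,e')=2^{-\ell T}\hat\varphi_x(e')^2$ is simple, and $|p|\le1$ by Parseval's identity. By Lemma~\ref{lem:dp},
\[
\|X\|^{2\sigma}\le\tr X^{2\sigma}=2^\sigma\,\E_x\hat\varphi_x(f^T(x))\le2^\sigma\kappa^T .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gen}]
Let $d=2\nu^2$. Choose sets $I_1,\dots,I_b\subseteq\{1,\dots,d\}$ of size $\nu$ whose pairwise intersections have size at most $\log\sigma$. For instance, take graphs on $\nu$ points of polynomials of degree less than $\lceil\log\sigma\rceil$, over a field whose size is a power of two in $[\nu,2\nu)$. The $j$th bit of $G(z)$ is $\chi(z|_{I_j})$.

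Let $O_j(z,v_1,\dots,v_j)$ be the average of $O(z,v)$ over the remaining bits of $v$. The difference in the lemma telescopes into $\sum_{j=1}^b\E_z(-1)^{\chi(z|_{I_j})}D_j(z)$, where
\[
D_j(z)=\tfrac12\big[O_j(z,G(z)_{<j},0)-O_j(z,G(z)_{<j},1)\big].
\]
Fix $j$ and the bits of $z$ outside $I_j$. Each earlier bit of $G(z)$ now depends on at most $\log\sigma$ bits of $z|_{I_j}$, so it has a table of at most $\sigma$ entries. With these tables hardwired, $D_j$ is a simple function of $z|_{I_j}$. Claim~\ref{cl:op} and the triangle inequality bound the norm of the whole sum by $\sqrt2\,b\,\kappa^t\le2^{-\Lambda}$.
\end{proof}

\subsection{Construction of the Key Function}

Apply Lemma~\ref{lem:gen} twice, with $\sigma$ replaced by a large fixed power of $\sigma$. The first application, with error $2^{-\Lambda-2}$, gives $G_0$ with seed length $d_0\ge(\Lambda+2)^2$. The second, with error $\zeta=2^{-12d_0}$, gives $G_1$ with seed length $d\ge(12d_0)^2$. Put
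\[
J=4d_0,\qquad q=5d,\qquad a=(2J+2)q .
\]
Then $a$ satisfies the bounds in Lemma~\ref{lem:key}, and $a\le\sigma^7$ for large $\sigma$. Read $G_0(z)$ as a $d_0\times a$ binary matrix $R_0(z)$. Read $G_1(z)$ as a $q\times a$ matrix $R_1(z)$, a $d\times q$ matrix $R_2(z)$, and a $b$-bit string $R_3(z)$.

For $\alpha\in\bits^{2d_0}$, let $\beta\in\bits^J$ be $\alpha$ followed by its complement. Given $y$, let $Z_0$ be its $d$-bit prefix, and for $j=1,\dots,J$ let
\begin{align*}
Q_j&=R_1(Z_{j-1})\,y,\qquad S_j=\text{the $d$-bit prefix of }Q_j,\\
Z_j&=\begin{cases}S_j&\text{if }\beta_j=0,\\ R_2(S_j)\,Q_j&\text{if }\beta_j=1.\end{cases}
\end{align*}
Set $F_\alpha(y)=R_3(Z_J)$. Finally, with $z$ the $d_0$-bit prefix of $y$, define
\[
\lab(y)=(z,R_0(z)y),\qquad F(y)=F_{\lab(y)}(y).
\]

\subsection{Conditioning on Transcripts}

Let $(Y,Y')$ have law $\mu$. A function $H$ of $(y,y')\in\mathbb{F}_2^{2a}$ is a \emph{transcript} if its level sets are affine subspaces. A function $X$ of at most $a$ bits is \emph{readable from $H$} if it agrees with an affine map on each level set. In that case $(H,X)$ is again a transcript. Each level set and each such map has a description of $O(a^2)$ bits. For fixed $h$, probabilities such as $\Pr[H=h,X=x]$ are therefore simple, even when $H$ is defined using $G_1$.

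\begin{claim}\label{cl:transfer}
Let $H$ be a transcript, and let $Z\in\bits^d$ be $\delta$-uniform given $H$. For each $h$, let $\psi_h(z,v)$ be simple, with $0\le\psi_h(z,v)\le\Pr[H=h,Z=z]$. Then
\[
\Big|\sum_{h,z}\psi_h(z,G_1(z))-\sum_{h,z}\E_v\psi_h(z,v)\Big|\le\delta+2\zeta .
\]
\end{claim}

\begin{proof}
Let $p_h=\Pr[H=h]$, and ignore those $h$ with $p_h=0$. Let $\varphi_h$ be $\min\{1,2^d\psi_h/p_h\}$ rounded down to a multiple of $\zeta$. This function is simple. For every $v$,
\begin{align*}
0&\le\psi_h(z,v)-2^{-d}p_h\varphi_h(z,v)\\
&\le\big(\Pr[H=h,Z=z]-2^{-d}p_h\big)_++\zeta2^{-d}p_h .
\end{align*}
The right side sums over $(h,z)$ to at most $\delta+\zeta$. Thus the two sums in the claim exceed $\sum_hp_h\E_z\varphi_h(z,G_1(z))$ and $\sum_hp_h\E_{z,v}\varphi_h(z,v)$, respectively, by amounts in $[0,\delta+\zeta]$. These last two quantities differ by at most $\zeta$, by Lemma~\ref{lem:gen}.
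\end{proof}

\begin{claim}\label{cl:extract}
Let $Z,X,\Gamma$ be readable from a transcript $H$, with $Z\in\bits^d$ being $\delta$-uniform given $H$. Let $i\in\{1,2\}$, and let $R$ be an independent uniform matrix of the same shape as $R_i$. If $RX$ is $\eta$-uniform given $(H,Z,\Gamma,R)$, then $R_i(Z)X$ is $(\delta+\eta+2\zeta)$-uniform given $(H,Z,\Gamma)$.
\end{claim}

\begin{proof}
For a fixed matrix $R$, let $\psi_h(z,R)$ be $\Pr[H=h,Z=z]$ times the distance of $RX$ from uniform given $\Gamma$, conditioned on $H=h$ and $Z=z$. With $o$ the number of rows of $R$, this equals
\begin{align*}
\tfrac12\sum_{\gamma,u}\big|&\Pr[(H,Z,\Gamma,RX)=(h,z,\gamma,u)]\\
&-2^{-o}\Pr[(H,Z,\Gamma)=(h,z,\gamma)]\big|,
\end{align*}
so it is simple. The two sums in Claim~\ref{cl:transfer} are the two distances from uniform in the statement.
\end{proof}

We bound $\eta$ with the leftover hash lemma \cite{DORS}, in the following form. Let $X\in\bits^j$ be $\delta$-uniform given $B$, let $\Gamma$ take at most $2^e$ values, and let $R$ be an independent uniform $o\times j$ matrix. Then $RX$ is
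\begin{equation}\label{eq:lhl}
\big(2\delta+2^{(o+e-j)/2}\big)\text{-uniform given }(B,\Gamma,R).
\end{equation}
The case $\delta=0$ is the usual statement. In general, move to a distribution at distance $\delta$ in which $X$ is exactly uniform given $B$. This changes the distance from uniform by at most $2\delta$.

\subsection{Non-Malleability of the Key}

\begin{claim}\label{cl:tags}
Fix $\alpha\ne\alpha'$. For every simple $w$ with $0\le w\le\mu$, the sums $\sum_{y,y'}w(y,y',F_\alpha(y),F_{\alpha'}(y'))$ and $\sum_{y,y'}\E_Kw(y,y',K,F_{\alpha'}(y'))$ differ by at most $2^{7d_0}\zeta$.
\end{claim}

\begin{proof}
Unprimed variables refer to the computation of $F_\alpha(Y)$, and primed ones to that of $F_{\alpha'}(Y')$. Since $\alpha\ne\alpha'$, there is an index $j^*$ with $\beta_{j^*}=1$ and $\beta'_{j^*}=0$. Define
\begin{align*}
A_j&=(Z_0,Z_0',Q_1,Q_1',\dots,Q_{j-1},Q_{j-1}'),\\
B_j&=\begin{cases}A_j&\text{if }j\le j^*,\\(A_j,Q_j')&\text{if }j>j^*,\end{cases}\\
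H_j&=\begin{cases}B_j&\text{if }\beta_j=0,\\(B_j,S_j,S_j')&\text{if }\beta_j=1.\end{cases}
\end{align*}
The value of $A_j$ determines $Z_{j-1}$ and $Z_{j-1}'$, so $Q_j$ and $Q_j'$ are readable from $A_j$. By induction, $A_j$, $B_j$ and $H_j$ are transcripts. Also, $Z_j$ is readable from $H_j$.

For $j\ge j^*$, the transcript $H_j$ determines $Z_j'$. Indeed, for $j=j^*$ it contains $S_j'=Z_j'$, and for $j>j^*$ it contains $Q_j'$.

Each $B_j$ with $j\le J$ has at most $2Jq$ bits, and $Y$ is uniform. By (\ref{eq:lhl}), for a uniform $q\times a$ matrix $R$,
\begin{equation}\label{eq:fresh}
RY\text{ is $\zeta$-uniform given }(B_j,R).
\end{equation}

Let $\delta_j=(2\cdot3^j-3)\zeta$, so that $\delta_{j+1}=3\delta_j+6\zeta$. We prove by induction on $j\le J$ that
\begin{enumerate}
\item[(a)] $Q_j$ is $\delta_j$-uniform given $B_j$;
\item[(b)] $Z_j$ is $(3\delta_j+3\zeta)$-uniform given $H_j$.
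\end{enumerate}
Statement (a) for $j=1$ follows from Claim~\ref{cl:extract} and (\ref{eq:fresh}), with $H$ constant and $(Z,X,\Gamma)=(Z_0,Y,Z_0')$.

Assume (a) for $j$. If $\beta_j=0$, then (b) is immediate. If $\beta_j=1$, apply Claim~\ref{cl:extract} with $H=B_j$ and $(Z,X,\Gamma)=(S_j,Q_j,S_j')$. Here $\delta=\delta_j$. The pair $(S_j,S_j')$ has $2d$ bits, so (\ref{eq:lhl}) gives $\eta\le2\delta_j+2^{-d}\le2\delta_j+\zeta$. This proves (b).

Assume (b) for some $j<J$. Apply Claim~\ref{cl:extract} with $H=H_j$, $Z=Z_j$ and $X=Y$. Take $\Gamma=(Q_j,Q_j')$ if $j<j^*$, and $\Gamma=(Q_j,Q_j',Q_{j+1}')$ if $j\ge j^*$. In the second case $Q_{j+1}'$ is readable from $H_j$, because $H_j$ determines $Z_j'$. In both cases $(H_j,Z_j,\Gamma)$ and $B_{j+1}$ determine each other, so $\eta\le\zeta$ by (\ref{eq:fresh}). This proves (a) for $j+1$.

Finally, on the event $H_J=h$, the key $F_{\alpha'}(Y')$ is a fixed string $K_h'$, which we hardwire. Let $\psi_h(z,K)$ be the sum of $w(y,y',K,K_h')$ over all $(y,y')$ with $H_J=h$ and $Z_J=z$. By (b) and Claim~\ref{cl:transfer}, the two sums differ by at most $3\delta_J+5\zeta\le6\cdot81^{d_0}\zeta\le2^{7d_0}\zeta$.
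\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
First consider the pairs with $y\ne y'$ and $\lab(y)=\lab(y')$. Such a pair satisfies $R_0(z)(y+y')=0$, where $z$ is the $d_0$-bit prefix of $y$. Let $\varphi(z,R)$ be the probability that $Y\ne Y'$ and $R(Y+Y')=0$, given that $Y$ has prefix $z$. This function is simple, and $\E_R\varphi(z,R)\le2^{-d_0}$. By Lemma~\ref{lem:gen}, these pairs have $\mu$-mass at most $2^{-d_0}+2^{-\Lambda-2}$. Their contributions to the two sums differ by at most that much.

Split the other pairs into at most $2^{4d_0}$ classes according to $(\alpha,\alpha')=(\lab(y),\lab(y'))$, noting that $\alpha=\alpha'$ now means $y=y'$. Each class is an affine subspace, so the product of $w$ with its indicator is simple. If $\alpha\ne\alpha'$, apply Claim~\ref{cl:tags} to this product. If $\alpha=\alpha'$, the product does not depend on $K'$, so apply the claim with any other second tag. The total difference is at most
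\[
2^{-d_0}+2^{-\Lambda-2}+2^{11d_0}\zeta\le2^{-\Lambda}.\qedhere
\]
\end{proof}

\subsection{Security of the Code}

\textbf{Setup:} Choose $\sigma_1\le\sigma_2\le\sigma_3$, each a fixed power of $s$, and obtain the three hard tables from Lemma~\ref{lem:table}.
\begin{enumerate}
\item Take $\ket g$ from Lemma~\ref{lem:token} with $\sigma_1$ and $\Lambda=\lambda+3$. Then $m=O(\lambda\log s)$.
\item Take $F$ from Lemma~\ref{lem:key} with $\sigma_2$, $\Lambda=m+\lambda+3$ and $b=2m$. Then $\lambda^6\le a=O(\lambda^6\log^{14}s)$.
\item Take $G$ from Lemma~\ref{lem:gen} with $\sigma_3$ and $\Lambda=r$, with output long enough to index $U_v$. Its seed length is $O(\lambda^2\log^2s)$, which is at most $a$ for large $s$.
\end{enumerate}
The length and running time are as claimed. Whatever the three exponents are, $n\le s^7$ for large $s$, so we can fix them in order. We take $\sigma_1$ so large that the matrices below that depend only on the attack and $O(n)$ hardwired bits are $\sigma_1$-simple. We take $\sigma_2$ so large that the quantities that also use $\ket g$ are $\sigma_2$-simple. We take $\sigma_3$ so large that those that also use $F$ and the circuits $U_v$ are $\sigma_3$-simple.

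Fix an attack $W$. Define operators from the payload to the payload and $\mathsf{E}$ by
\[
L_{y,y'}=\big(\bra{y'}\otimes\bra gP_{F(y')}^\dagger\big)\,W\,\big(\ket y\otimes P_{F(y)}\ket g\big),
\]
where identity factors are omitted. Then $\sum_{y'}L_{y,y'}^\dagger L_{y,y'}\preceq I$, and
\[
\Acc_W(\rho)=\E_y\sum_{y'}C_{y,y'}\rho\,C_{y,y'}^\dagger,
\quad C_{y,y'}=V_{G(y')}^\dagger L_{y,y'}V_{G(y)} .
\]

Suppose that $O(y,U_v)$ is $\sigma_3$-simple and $0\preceq O\preceq I$. Average it over the bits of $y$ outside the seed, apply Lemma~\ref{lem:gen}, and then replace $U_v$ by a uniform Clifford operator $U$. This gives
\begin{equation}\label{eq:swap}
\|\E_yO(y,U_{G(y)})\|\le\|\E_{y,U}O(y,U)\|+2\xi .
\end{equation}

\textbf{Forging the seal:} Let $\Pi_y=\sum_{y'\ne y}L_{y,y'}^\dagger L_{y,y'}$ and $p_0=\E_y2^{-N}\tr\Pi_y$. This is the probability that the header changes and the seal passes, when the payload is maximally mixed. We show that
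\begin{equation}\label{eq:forge}
p_0\le2^{-\lambda-2}.
\end{equation}

Let $\Phi$ be the channel on header and seal obtained by running $W$ with a maximally mixed payload, and then discarding the payload and $\mathsf{E}$. Put $\Phi_{y,y'}(X)=\bra{y'}\Phi(\ket y\!\bra y\otimes X)\ket{y'}$ and $\ket{g_K}=P_K\ket g$. Define
\begin{align*}
\mu(y,y')&=2^{-a-m}\tr\Phi_{y,y'}(I),\\
w(y,y',K,K')&=2^{-a-m}\bra{g_{K'}}\Phi_{y,y'}(\ket{g_K}\!\bra{g_K})\ket{g_{K'}}
\end{align*}
for the pairs with $y\ne y'$. For $y=y'$, define $\mu$ by the same formula and set $w=0$.

Then $\mu$ is a distribution with $y$ uniform, and $0\le w\le\mu$ because $\ket{g_K}\!\bra{g_K}\preceq I$. Both functions are $\sigma_2$-simple. Since $p_0=2^m\sum_{y,y'}w(y,y',F(y),F(y'))$, Lemma~\ref{lem:key} gives
\[
p_0\le2^{-\lambda-3}+2^m\sum_{y,y'}\E_Kw(y,y',K,F(y')).
\]
Averaging over $K$ turns $\ket{g_K}\!\bra{g_K}$ into $2^{-m}I$. Hence, for $y\ne y'$,
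\begin{align*}
2^m\E_Kw(y,y',K,F(y'))&=2^{-a}\bra g\rho_{y,y'}\ket g,\\
\text{where}\quad\rho_{y,y'}&=P_{F(y')}^\dagger\Phi_{y,y'}(2^{-m}I)P_{F(y')}.
\end{align*}
With $y$, $y'$ and $F(y')$ hardwired, $\rho_{y,y'}$ is $\sigma_1$-simple, and its trace is $2^a\mu(y,y')$. By Lemma~\ref{lem:token}, the term for $(y,y')$ is at most $2^{-\lambda-3}\mu(y,y')$. Summing proves (\ref{eq:forge}).

\textbf{Changed header:} We have
\[
\sum_{y'\ne y}C_{y,y'}^\dagger C_{y,y'}\preceq V_{G(y)}^\dagger\Pi_yV_{G(y)} .
\]
For a uniform Clifford operator, $\E_UU^\dagger\Pi_yU=2^{-N}\tr(\Pi_y)I$. Apply (\ref{eq:swap}) to $V_v^\dagger\Pi_yV_v$. On every input state, the terms of $\Acc_W$ with $y'\ne y$ then have total trace at most
\begin{equation}\label{eq:off}
p_0+2\xi\le3\cdot2^{-\lambda-3}.
\end{equation}

\textbf{Unchanged header:} Expand $L_{y,y}=\sum_PP\otimes\ket{e_{y,P}}$ over the Hermitian Pauli operators $P$ on the payload, where the $\ket{e_{y,P}}$ are vectors in $\mathsf{E}$. Then $\sum_P\|e_{y,P}\|^2\le1$. Define
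\[
\Delta_{y,v}=V_v^\dagger\big(L_{y,y}-I\otimes\ket{e_{y,I}}\big)V_v .
\]
We have $\|\Delta_{y,v}\|\le2$ and $C_{y,y}=I\otimes\ket{e_{y,I}}+\Delta_{y,G(y)}$.

Let $\Pi=I\otimes\ket{0^r}\!\bra{0^r}$. Then $\Delta_{y,v}^\dagger\Delta_{y,v}$ is the compression to the range of $\Pi$ of
\[
\sum_{P,P'\ne I}\langle e_{y,P}|e_{y,P'}\rangle\,(U^\dagger PU)\,\Pi\,(U^\dagger P'U),\qquad U=U_v .
\]
Now let $U$ be a uniform Clifford operator. The terms with $P\ne P'$ average to zero, because multiplying $U$ by a uniform Pauli operator multiplies each of them by a uniform sign. For $P=P'$, the operator $U^\dagger PU$ is a uniform non-identity Pauli operator up to sign. So the corresponding product averages to
\[
\frac1{4^N-1}\sum_{P\ne I}P\Pi P\preceq\frac{2^N\tr\Pi}{4^N-1}\,I\preceq2\xi I .
\]
Applying (\ref{eq:swap}) to $\Delta^\dagger\Delta/4$ gives
\[
\eta:=\big\|\E_y\Delta_{y,G(y)}^\dagger\Delta_{y,G(y)}\big\|\le10\xi\le2^{-2\lambda-6}.
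\]

Set $\omega=\E_y\ket{e_{y,I}}\!\bra{e_{y,I}}$. By convexity it suffices to check Definition~\ref{def:secure} for a pure state $\ket\psi$ of the message and the reference. We have $C_{y,y}\ket\psi=\ket\psi\ket{e_{y,I}}+\ket{\phi_y}$, where $\E_y\|\phi_y\|^2\le\eta$. The terms with $y'=y$ therefore differ from $\ket\psi\!\bra\psi\otimes\omega$ in trace norm by at most
\[
\E_y\big(2\|\phi_y\|+\|\phi_y\|^2\big)\le2\sqrt\eta+\eta\le3\cdot2^{-\lambda-3}.
\]
Together with (\ref{eq:off}), the total error is less than $2^{-\lambda}$.

The argument used only the hardness of the three tables. Both statements of Theorem~\ref{thm:main} now follow from Lemma~\ref{lem:table}. \hfill$\blacksquare$

\section{Conclusion}

Under a worst-case hardness assumption, quantum messages can be authenticated and kept secret against polynomial-size circuits at rate $1-o(1)$, with no key and no trusted randomness. The same assumption gives classical non-malleable codes with negligible error.

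Three questions remain. We do not know whether hardness against postselecting quantum circuits would suffice in place of Assumption~\ref{ass}. We do not know an explicit code of constant rate with error $2^{-\Omega(n)}$. Finally, the classical code of Theorem~\ref{thm:classical} has inverse-polynomial rate, and we do not know how to combine negligible statistical error with constant rate.

\appendices

\section{Proof of Theorem \ref{thm:classical}}\label{app:classical}

Let $r=\lambda+1$ and $m=k+r$. Take $F$ from Lemma~\ref{lem:key} with $\Lambda=k+m+\lambda+1$ and with $\sigma$ a large fixed power of $s$. Read a key $K$ as $(K_1,A,K_2)\in\mathbb{F}_2^k\times\mathbb{F}_2^{r\times k}\times\mathbb{F}_2^r$. For a message $x$, put
\[
C_K(x)=(u,Au+K_2),\qquad u=x+K_1 .
\]
The encoding of $x$ is $(y,C_{F(y)}(x))$ for uniform $y$. On input $(y',C')$, the decoder outputs the unique $x'$ with $C_{F(y')}(x')=C'$ if there is one, and $\bot$ otherwise. The length $a+m$ is as claimed.

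Fix a circuit $\tau$ of size $s$ and a message $x$. Consider the following experiment with parameters $(y,K,K')$. Compute $(y',C')=\tau(y,C_K(x))$, and decode $C'$ with the key $K$ if $y'=y$ and with $K'$ otherwise. In the real experiment, $K=F(y)$ and $K'=F(y')$. In the \emph{ideal} experiment, $K$ is instead uniform and independent of $y$, while $K'=F(y')$ as before.

Let $\mu$ be the law of $(y,y')$ when $(y,C)$ is uniform and $(y',C')=\tau(y,C)$. For $o\in\bits^k\cup\{\bot\}$, let $w_o(y,y',K,K')$ equal $2^{-a-m}$ if the experiment produces the header $y'$ and the output $o$, and $0$ otherwise. These functions are $\sigma$-simple, and $w_o\le\mu$. By Lemma~\ref{lem:key}, the probability of each output differs between the two experiments by at most $2^{m-\Lambda}$. The outputs are thus within statistical distance $2^{k+m-\Lambda}=2^{-\lambda-1}$.

In the ideal experiment, $C=C_K(x)$ is uniform and independent of $(y,A)$. There are three cases.
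\begin{itemize}
\item If $(y',C')=(y,C)$, the output is $x$.
\item If $y'=y$ and $C'\ne C$, the output is $\bot$ except with probability $2^{-r}$. Indeed, acceptance requires $u'\ne u$ and a prescribed value of $A(u+u')$.
\item If $y'\ne y$, the output is the true decoding of $\tau(y,C)$.
\end{itemize}
Define $D_\tau$ by drawing $(y,C)$ uniformly and returning $\mathsf{same}$, $\bot$, or the decoding of $\tau(y,C)$ in these three cases, respectively. This distribution does not depend on $x$. The error is at most $2^{-\lambda-1}+2^{-r}=2^{-\lambda}$.

\section{Proof of Lemma \ref{lem:table}}\label{app:table}

The reduction from worst-case to average-case hardness \cite{IW,STV} holds relative to every oracle \cite{KvM}. Under Assumption~\ref{ass} it gives a function in $\mathsf{E}$ and a constant $\gamma'>0$ with the following property. For all large $\ell$, no circuit of size $2^{\gamma'\ell}$ with $\mathsf{PSPACE}$ gates computes the function on more than a $1/2+2^{-\gamma'\ell}$ fraction of the $\ell$-bit inputs. A $\sigma$-simple Boolean function has such circuits of size $\sigma^{O(1)}$. So some $\ell=O(\log\sigma)$ gives a $\sigma$-hard function, and its table is computed in time $2^{O(\ell)}$.

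For the second statement, there are fewer than $2^{\sigma+1}$ programs of length at most $\sigma$. By Hoeffding's inequality, each one agrees with a random table on more than two thirds of the inputs with probability at most $\exp(-2^\ell/18)$. For $2^\ell\ge40\sigma$, a union bound gives a failure probability of at most $2^{-\sigma}$.

\end{document}
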